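# A short proof of the Camby–Schaudt theorem on connected domination in $P_k$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camby and Schaudt proved that every minimum connected dominating set of a connected $P_k$-free graph induces either a $P_{k-2}$-free graph or the path $P_{k-2}$. We give a short proof from first principles, using one extremal choice and one replacement. We also derive their characterization of $P_k$-free graphs, and reduce the running time in their algorithmic theorem from $O(n^5(n+m))$ to $O(kn(n+m))$.

## 1. Introduction

Graphs are finite and simple. We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$.

For $S\subseteq V(G)$, the set $N[S]$ consists of $S$ and all vertices with a neighbour in $S$. We call $S$ *connected* if it is nonempty and $G[S]$ is connected. A *connected dominating set* (CDS) is a connected set $X$ with $N[X]=V(G)$. It is *minimum* if it has the smallest possible size, and *minimal* if no proper subset is a CDS. We identify a path with its vertex set when convenient.

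Our subject is the main theorem of Camby and Schaudt [3, Theorem 4].

**Theorem 1.** *Let $k\ge 4$, let $G$ be a connected $P_k$-free graph, and let $X$ be any minimum CDS of $G$. Then $G[X]$ is $P_{k-2}$-free or $G[X]\cong P_{k-2}$.*

### Previous work

Dominating subgraphs of $P_5$-free graphs were described by Bacsó and Tuza [1] (see also Cozzens and Kelleher [4]), and those of $P_6$-free graphs by van 't Hof and Paulusma [6]. The only proof of Theorem 1 that I know is the original one. It has three stages.

1. A lemma from an earlier paper [2] says that a minimal CDS of a $(P_k,C_k)$-free graph induces a $P_{k-2}$-free graph. Its proof distinguishes, at both ends of a path, between cut vertices and vertices with a private neighbour.
2. That lemma, applied with $k+1$, yields an exchange lemma [3, Lemma 2]. In a minimal CDS, one end of an induced $P_{k-2}$ can be exchanged for a private neighbour of the other end.
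3. The two lemmas are applied alternately to build a sequence of $k-2$ minimum connected dominating sets, while tracking the adjacencies of the new vertices. The last set would be disconnected unless the first was just the path.

### What is new

The proof in Section 2 uses neither lemma. It involves no cut vertices, no cycles, no preliminary $P_{k-1}$-free bound and no sequence of dominating sets.

The new idea is to ignore all of $X$ except an induced path $P$ on $k-2$ vertices and a single neighbour $r$ of $P$. An extremal choice relative to $r$ produces a connected set of $k-2$ vertices that dominates $N[P]$ and *contains $r$*. Replacing $P$ by this set saves a vertex.

The one ingredient kept from [3] is that such a path can be shifted without losing any neighbours. This is observation (B) below. It appears within the proof of [3, Lemma 2] and is in the spirit of Gyárfás's path argument [5].

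Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements, which derive the characterization theorem of [3] and a faster version of its algorithm.

## 2. Proof of Theorem 1

Put $t=k-2\ge 2$. We use two observations.

**(A)** *If $X$ is a CDS, $\emptyset\ne P\subseteq X$, and $T$ is a connected set with $N[P]\subseteq N[T]$, then $(X\setminus P)\cup T$ is a CDS.*

The set is clearly dominating. It is connected because every component of $G[X\setminus P]$ contains a vertex of $N[P]\subseteq N[T]$.

**(B)** *If $y\,x_1\dots x_t$ is an induced path in a $P_{t+2}$-free graph, then $N[x_1\dots x_t]\subseteq N[y\,x_1\dots x_{t-1}]$.*

A vertex $z$ in the first set but not in the second would give an induced path $y\,x_1\dots x_t\,z$.

**Proof of Theorem 1.** Suppose that $X$ properly contains an induced path $P$ on $t$ vertices. As $X$ is connected, some $r\in X\setminus P$ has a neighbour on $P$.

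Call an induced path $Q=q_1\dots q_t$ of $G$ a *candidate* if $r\notin Q$ and $N[P]\subseteq N[Q]$. Then $P$ is a candidate, and $r$ has a neighbour on every candidate. Choose a candidate $Q$ on which the first neighbour $q_i$ of $r$ comes as late as possible, and put
$$T=\{r,q_2,\dots,q_t\}.$$

*The set $T$ is connected.* Otherwise $q_1$ is the only neighbour of $r$ on $Q$, and reversing $Q$ gives a better candidate.

*We have $N[Q]\subseteq N[T]$.* Otherwise take $y\in N[Q]\setminus N[T]$. Then $y\,q_1\dots q_t$ is an induced path and $y\notin N[r]$. By (B), $y\,q_1\dots q_{t-1}$ is a candidate. None of its first $i$ vertices is adjacent to $r$, contrary to the choice of $Q$.

Thus $N[P]\subseteq N[T]$, and $(X\setminus P)\cup T$ is a CDS by (A). Since $|T|=|P|$ and $r$ lies in both $X\setminus P$ and $T$, this CDS is smaller than $X$, a contradiction. ∎

## 3. The characterization of $P_k$-free graphs

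For completeness we deduce [3, Theorem 5], in the same way as in [3]. A *private neighbour* of $x\in X$ is a vertex outside $X$ whose only neighbour in $X$ is $x$.

**Corollary 2.** *Let $k\ge4$. A graph $G$ is $P_k$-free if and only if every connected induced subgraph $H$ of $G$ has a CDS that induces a $P_{k-2}$-free graph or $C_k$.*

**Proof.** Every CDS of $P_k$ induces a path containing all $k-2$ inner vertices. So the condition fails if $G$ has an induced $P_k$.

Conversely, let $G$ be $P_k$-free and let $X$ be a minimum CDS of $H$. By Theorem 1 we may assume that $X$ is an induced path $x_1\dots x_{k-2}$. Deleting either end leaves a smaller connected set, which cannot dominate $H$. Hence $x_1$ and $x_{k-2}$ have private neighbours $y$ and $z$ in $H$. These are adjacent, since $H$ is $P_k$-free. So $X\cup\{y,z\}$ is a CDS of $H$ that induces $C_k$. ∎

## 4. A faster algorithm

Camby and Schaudt [3, Theorem 6] proved the following statement with running time $O(n^5(n+m))$. Their analysis uses a potential function, the sum of the squared lengths of pendant paths. We use their exchange step, but always continue from the vertex just added. This makes the potential function unnecessary.

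**Theorem 3.** *Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $k\ge3$ be least such that $G$ is $P_k$-free. Without knowing $k$, one can compute in time $O(kn(n+m))$, and hence in time $O(n^2(n+m))$, a CDS $X$ such that $G[X]$ is $P_{k-2}$-free or $G[X]\cong P_{k-2}$.*

We write $X+y$ for $X\cup\{y\}$ and $X-b$ for $X\setminus\{b\}$. A vertex $b$ of a CDS $X$ is *removable* if $X-b$ is a CDS. When $|X|\ge2$, this means that $b$ is not a cut vertex of $G[X]$ and has no private neighbour. All cut vertices of a graph can be found in linear time [7], so all removable vertices can be found in time $O(n+m)$.

To *prune* a CDS is to delete removable vertices one at a time until there are none. The result is a minimal CDS, because every superset of a CDS is a CDS.

The exchange step of [3] follows directly from (A) and (B).

**Lemma 4.** *Let $t\ge 2$, let $X$ be a minimal CDS of a $P_{t+2}$-free graph $G$, and let $x_1\dots x_t$ be an induced path in $G[X]$. Then $x_1$ is not a cut vertex of $G[X]$, and it has a private neighbour. For every private neighbour $y$ of $x_1$, the vertex $x_t$ is removable from $X+y$.*

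**Proof.** Let $y$ be any vertex such that $y\,x_1\dots x_t$ is an induced path. By (B) and (A), $X+y-x_t$ is a CDS. This proves the last assertion. By minimality, it also shows that no such $y$ lies in $X$.

If $x_1$ were a cut vertex, it would have a neighbour in a component of $G[X-x_1]$ not containing $x_2\dots x_t$, and this neighbour would be such a $y$ in $X$. So $x_1$ is not a cut vertex. As it is not removable, it has a private neighbour. ∎

**Algorithm.** Prune $V(G)$ to obtain $X_0$, and set $X:=X_0$. For each $a\in X_0$ in turn, perform a *round*. If $a\notin X$, the round does nothing. Otherwise set $v:=a$ and repeat the following *move*.

1. Choose any private neighbour $y$ of $v$. If there is none, end the round.
2. Choose any $b\in X$ that is removable from $X+y$. If there is none, end the round.
3. Replace $X$ by the result of pruning $X+y-b$, and set $v:=y$.

If $G[X]$ is a path after any pruning, including the first, *stop early* and return $X$. Otherwise return $X$ after the last round.

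**Proof of Theorem 3.** If $k=3$, then $G$ is complete and the algorithm returns a single vertex. So let $t=k-2\ge2$. The set $X$ is always a minimal CDS. If the algorithm stops early, the returned path has at most $t$ vertices, as required: otherwise its $t$-th vertex would be both a cut vertex and an end of an induced $P_t$, contrary to Lemma 4.

*Structure of a round.* Consider a round that starts at $y_0=a\in X$ and adds $y_1,y_2,\dots$ in turn. We claim that after $s$ moves, unless the algorithm has stopped early,

> $(*)$ $y_0\dots y_s$ is an induced path in $G[X]$, and none of $y_1,\dots,y_s$ has a neighbour in $X$ outside this path.

This is trivial for $s=0$. For $s\ge1$, let $X$ and $X'$ be the sets before and after move $s$. Since $y_s$ is a private neighbour of $y_{s-1}$, induction gives $(*)$ for the set $X+y_s$. Since $X$ is minimal, $y_s\in X'$. If $X'$ omits some $y_j$ with $j<s$, then connectivity forces $X'\subseteq\{y_{j+1},\dots,y_s\}$, and the algorithm stops early. Otherwise $(*)$ holds for $X'$. This proves the claim.

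In either case $y_0\dots y_s$ is an induced path of $G$. So a round has at most $k-2$ moves.

*Correctness.* Suppose that the algorithm never stops early. Let the round above end after $s$ moves, and let $P$ be an induced $P_t$ in $G[X]$ at that moment.

As $G[X]$ is not a path, $(*)$ shows that $y_0,\dots,y_{s-1}$ are cut vertices of $G[X]$. By Lemma 4, none of them is an end of $P$. Nor is $y_s$ an end of $P$, since Lemma 4 would then allow another move, whichever private neighbour was chosen. It follows that $P$ avoids $y_1,\dots,y_s$, because by $(*)$ the one of largest index on $P$ would be an end of $P$.

Thus every induced $P_t$ contained in $X$ after the round of $a$ was contained in $X$ before that round, and does not have $a$ as an end. This also holds for a round with $a\notin X$. Going back through all rounds, an induced $P_t$ in the output would lie in $X_0$ and have no end in $X_0$, which is impossible.

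*Running time.* There are at most $n$ rounds and hence $O(kn)$ moves. Each move inserts one vertex, so there are $O(kn)$ deletions in total. Each search for a private neighbour or a removable vertex, and each test of whether $G[X]$ is a path, takes time $O(n+m)$. The total is $O(kn(n+m))$. ∎

## References

[1] G. Bacsó and Zs. Tuza, Dominating cliques in $P_5$-free graphs, *Period. Math. Hungar.* 21 (1990), 303–308.

[2] E. Camby and O. Schaudt, A note on connected dominating set in graphs without long paths and cycles, arXiv:1303.2868 (2013).

[3] E. Camby and O. Schaudt, A new characterization of $P_k$-free graphs, *Algorithmica* 75(1) (2016); arXiv:1402.7213. Statement numbers refer to the arXiv version.

[4] M. B. Cozzens and L. L. Kelleher, Dominating cliques in graphs, *Discrete Math.* 86 (1990), 101–116.

[5] A. Gyárfás, Problems from the world surrounding perfect graphs, *Zastos. Mat.* 19 (1987), 413–441.

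[6] P. van 't Hof and D. Paulusma, A new characterization of $P_6$-free graphs, *Discrete Appl. Math.* 158 (2010), 731–740.

[7] J. Hopcroft and R. Tarjan, Algorithm 447: Efficient algorithms for graph manipulation, *Comm. ACM* 16 (1973), 372–378.
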